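\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\poly}{\mathrm{poly}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{definition}{Definition}

\title{Pseudorandomness for linear statistics of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sums and products of independent random variables can be fooled with a nearly
logarithmic number of random bits. For the same tests applied to a random
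permutation $\pi$ of $n$ items, known methods need a seed of length
$\Omega(\log^2 n)$ when the error is polynomially small. We close this gap with
an explicit generator of permutations that has seed-length
$O(\log(n/\eps)(\log\log(n/\eps))^2)$ and fools two classes with error $\eps$:
\begin{itemize}
\item All products $\prod_i A_{i,\pi(i)}$, where $A$ is a complex matrix with
entries of modulus at most one.
\item All threshold tests $\sum_i w_{i,\pi(i)}\ge\theta$ with real weights. This
derandomizes linear permutation tests and every tail bound for sums sampled
without replacement.
\end{itemize}
The seed-length is optimal up to the $\log\log$ factors.

The main step is to show that a single Feistel round, placed between two
permutations of limited independence, fools every product of small variance.
This reduces the problem to its analogue for independent variables, at the cost
of a constant factor in the seed-length for all but extremely small $\eps$.
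\end{abstract}

\section{Introduction}

Most unconditional pseudorandom generators (PRGs) imitate a sequence of
independent random variables. Nisan's generator \cite{Nis92} does this for all
logarithmic-space tests with a seed of length $O(\log^2 n)$. For tests that
only add or multiply contributions from the individual variables, a long line of
work has brought the seed-length down to nearly $\log n$, even for polynomially
small error \cite{NN93,MZ13,GKM14,GKM18,GY20}. Parities, combinatorial
rectangles, halfspaces and the Chernoff bound are all covered by these results.

Many randomized procedures use a \emph{random permutation} instead. They shuffle
their input, sample without replacement, split a population into groups of
prescribed sizes, or match two sets at random. The counterpart of a sum of
independent variables is then the \emph{linear statistic}
\[ w(\pi)=\sum_{i=1}^n w_{i,\pi(i)}, \]
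whose distribution has been studied since Hoeffding's combinatorial central limit
theorem \cite{Hoe51,Bol84,Cha07}. Examples are the cost of a random assignment,
the number of fixed points, the sum of a sample drawn without replacement, and
the rank statistics of Wilcoxon and Spearman. The $p$-value of a permutation test
based on $w$ is $\Pr[w(\pi)\ge\theta]$.

It is natural to ask whether these tests too can be fooled with a nearly
logarithmic seed. The generators above do not apply, since they do not output
permutations. Nor can we condition on the output being a permutation, as this
event has probability about $e^{-n}$. The standard ways of turning independent
variables into a permutation, such as sorting, turn a linear statistic into a
function that is no longer a sum over the variables. In this paper we answer the
question affirmatively.

\subsection{Our results}

Let $S_n$ be the set of permutations of $[n]$ and let $\D$ be the closed unit
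disk in $\C$. Throughout, $n\ge2$ and $0<\eps<1/2$. A generator is
\emph{explicit} if it runs in time $\poly(n,\log(1/\eps))$.

\begin{definition}
A generator $\calG:\zo^r\to\Omega$ \emph{$\eps$-fools} $f:\Omega\to\C$ if
$|\E f(\calG(y))-\E f(x)|\le\eps$ for uniform $y\in\zo^r$ and $x\in\Omega$. A
\emph{permutation shape} is a function on $S_n$ of the form
\[ F_A(\pi)=\prod_{i=1}^n A_{i,\pi(i)},\qquad A\in\D^{n\times n}. \]
\end{definition}

\subsubsection*{Fooling permutation shapes}

The mean of $F_A$ is $\per(A)/n!$. Matrices with entries in $\zo$ give the
combinatorial rectangles, that is, the events that each item avoids its own list
of forbidden positions. The matrices with entries $\exp(\mathrm{i}\alpha w_{ij})$
give the Fourier transform of $w(\pi)$.

\begin{thm}\label{thm:main}
There is an explicit generator $\calG:\zo^r\to S_n$ that $\eps$-fools all
permutation shapes, with
\[ r=O\big(\log(n/\eps)\,(\log\log(n/\eps))^2\big). \]
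\end{thm}

For $\eps\ge1/n!$ a seed of length $\Omega(\log(n/\eps))$ is necessary. Indeed,
if there are $s$ seeds then $\pi(1)$ takes at most $s$ values, so $s\ge n/2$. If
also $s<n!$, then some value of a prefix $(\pi(1),\dots,\pi(j))$ of probability
at least $1/(ns)$ never occurs, so $s\ge1/(\eps n)$.

Theorem \ref{thm:main} comes from a black-box reduction. Following \cite{GKM18},
an \emph{$(m,q)$-Fourier shape} is a function $z\mapsto\prod_{\beta=1}^q
f_\beta(z_\beta)$ on $[m]^q$, where $f_\beta:[m]\to\D$.

\begin{thm}\label{thm:reduction}
Suppose that for all $m,q\le n$ there are explicit generators with seed-length
$s$ that $(\eps/8)$-fool $(m,q)$-Fourier shapes. Let $L=\log(n/\eps)$. Then an
explicit generator $\eps$-fools permutation shapes on $S_n$ with seed-length
$2s+O(L)$ if $L\le n^{1/4000}$, and $2s+O(L\log L)$ in general.
\end{thm}

There is also a reduction in the other direction. If $m$ divides $n$ and
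$n\ge q^2/\eps$, the residues of $\pi(1),\dots,\pi(q)$ modulo $m$ are
$\eps$-close to uniform, and a Fourier shape in these residues is a permutation
shape. So for polynomially small error, removing the $\log\log$ factors from
Theorem \ref{thm:main} is equivalent to removing them for independent variables.

\subsubsection*{Fooling linear statistics}

\begin{thm}\label{thm:linear}
There is an explicit generator $\calG:\zo^r\to S_n$ with
$r=O(\log(n/\eps)(\log\log(n/\eps))^2)$ such that for all $w\in\R^{n\times n}$
and $\theta\in\R$,
\[ \Big|\Pr_y[w(\calG(y))\ge\theta]-\Pr_{\pi\in S_n}[w(\pi)\ge\theta]\Big|\le\eps. \]
Moreover, for each $N$ there is an explicit generator with seed-length
$O(\log(nN/\eps)(\log\log(nN/\eps))^2)$ under which $w(\pi)$ is within
statistical distance $\eps$ of its true distribution, whenever the entries of $w$
lie in an abelian group of order at most $N$.
\end{thm}

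No regularity of the weights is assumed. Every tail bound for linear statistics
therefore holds under $\calG$ with an additive loss of $\eps$. For instance,
Chatterjee's inequality \cite{Cha07} shows that if $w\in[0,1]^{n\times n}$ and
$\mu=\frac1n\sum_{i,j}w_{ij}$, then
\[ \Pr_y\big[|w(\calG(y))-\mu|\ge t\big]\le2\exp\big(-t^2/(4\mu+2t)\big)+\eps. \]
Enumerating the seeds gives one explicit list of $n^{O((\log\log n)^2)}$
permutations that yields the $p$-value of every linear permutation test, on every
data set of size $n$, to within $1/\poly(n)$.

We know of no earlier generator designed for these tests, but two can be
assembled from known results. Tail bounds down to probability $\eps$ follow from
almost $O(\log(1/\eps))$-wise independent permutations, which cost
$O(\log n\cdot\log(1/\eps))$ bits. Alternatively, one can take a rapidly mixing
network of swaps, such as the Thorp shuffle \cite{Mor08}, and drive each round by
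its own copy of the generator of \cite{GKM18}. By counting, such a network has
$\Omega(\log n)$ rounds. For $\eps=1/\poly(n)$, both routes use
$\Omega(\log^2n)$ bits.

\subsection{Other related work}

Almost $k$-wise independent permutations with optimal seed-length were
constructed by Kaplan, Naor and Reingold \cite{KNR09}, and also follow from
Kassabov's expanders \cite{Kas07}. They are designed for tests that read $k$
values of the permutation, while our tests read all $n$. Min-wise independent
families \cite{BCFM00} concern relative order only, and approximate versions are
obtained by sorting the output of a PRG for rectangles; see \cite{GY20}. Menuhin
and Naor \cite{MN25} study how well a dealer with little memory can make the next
card of a shuffle hard to guess.

Our proofs use several existing techniques. From Gopalan, Kane and Meka
\cite{GKM14,GKM18} we take the division into a high-variance and a low-variance
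regime with a separate generator for each. We also take from them the analysis of
a dimension reduction step in which the reduced variables are first treated as
truly random. Surrounding Feistel rounds by permutations of limited independence
is due to Naor and Reingold \cite{NR99}. Proposition \ref{prop:low} is a
permutation analogue of the theorem of Haramaty, Lee and Viola \cite{HLV18} that
bounded independence plus noise fools products. In its proof we split a product
at the first place where the degree reaches $k$, as Forbes and Kelley \cite{FK18}
do. The proof of Lemma \ref{lem:conc} is a size-bias coupling argument of the kind
used by Ghosh and Goldstein \cite{GG11}.

\subsection{Overview of our construction}

Cut $[n]$ into blocks and rotate each block by an independent random amount. We
call the resulting permutation $\rho$ a \emph{layer}. For blocks of equal size it
is one Feistel round $(\beta,x)\mapsto(\beta,x+z_\beta)$. For fixed permutations
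$\sigma$ and $\tau$, the quantity $F_A(\tau\rho\sigma^{-1})$ is a Fourier shape in
the rotations $z_\beta$. So a layer can be derandomized with a nearly logarithmic
seed. We show that two layers suffice, provided that they are surrounded by
$O(k)$-wise independent permutations with $k=O(\log(n/\eps)/\log n)$. For
polynomially small error, $k$ is a constant.

Multiplying a row or a column of $A$ by a phase changes $F_A$ by a constant
factor. We define the \emph{variance} $V(A)$ to measure the distance from $A$ to
the all-ones matrix after the best choice of phases. There are two cases.

\medskip\noindent{\bf High variance:} When $V(A)$ exceeds a small power of $n$,
the true mean is tiny, and we only need the pseudorandom mean to be tiny too. We
use blocks of size two. Each block contributes half the permanent of a $2\times2$
submatrix, and on average the modulus of this factor is $1-\Omega(V(A)/n)$. A
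$k$-th moment bound shows that the total loss is $\Omega(V(A))$ except with
probability $n^{-\Omega(k)}$.

\medskip\noindent{\bf Low variance:} This is the main case, and we use blocks of
size about $n^{1/10}$. We average over the rotations and approximate the result by
a polynomial of degree $k$ in $(\sigma,\tau)$. Expanding $A$ around the all-ones
matrix would need degree at least about $V(A)$, which is far too large. We instead
write $A_{ij}=r_ic_j(1+W_{ij})$, where $r$ and $c$ come from the row and column
means. The factor $\prod_ir_i\prod_jc_j$ is the same for every permutation, and
the rows and columns of $W$ nearly sum to zero. As a result, the degree-$j$ part
of the averaged product has norm $n^{-\Omega(j)}$. Two difficulties arise along
the way. Some means may vanish, which we avoid by writing $F_A$ as an exact
average of slightly perturbed products. Partial products of the $r_i$ and $c_j$
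may be exponentially large, and we show that this is unlikely.

\section{Preliminaries}\label{sec:prelims}

We use the following notation.
\begin{itemize}
\item Logarithms are to base $2$. The letter $C$ denotes an absolute constant that
may change from line to line.
\item $\one$ is the all-ones vector, $J$ is the all-ones matrix and $\|\cdot\|_F$
is the Frobenius norm. For a vector, $\|\cdot\|_2$ is the Euclidean norm. For a
random variable, $\|X\|_2=(\E|X|^2)^{1/2}$.
\item $F_A$ is defined by the same formula for every complex matrix $A$. With
$A^{\sigma,\tau}_{xy}=A_{\sigma(x),\tau(y)}$ we have
\begin{equation}\label{eq:translate}
F_A(\tau\rho\sigma^{-1})=\prod_{x}A_{\sigma(x),\tau(\rho(x))}=F_{A^{\sigma,\tau}}(\rho).
\end{equation}
\item Given a partition of $[n]$ into consecutive intervals $B_1,\dots,B_q$, the
permutation $\rho_z$ rotates each $B_\beta$ cyclically by $z_\beta$ steps. In a
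\emph{random layer} the rotations are independent and uniform. A \emph{swap layer}
has blocks of size $2$, followed by a singleton if $n$ is odd. A \emph{shift
layer} has blocks of sizes $b$ and $b+1$, where $b=\lfloor n^{1/10}\rfloor$.
\item $e_j$ is the $j$-th elementary symmetric polynomial. Grouping monomials by
their first $\ell\ge1$ variables gives
\begin{equation}\label{eq:tail}
\sum_{j\ge\ell}e_j(y_1,\dots,y_p)=\sum_{I\subseteq[p],\,|I|=\ell}\ \prod_{x\in I}y_x\prod_{x>\max I}(1+y_x).
\end{equation}
\end{itemize}

\begin{definition}
A random permutation is \emph{$k$-wise independent} if it maps every tuple of at
most $k$ distinct points to a uniformly random tuple of distinct points.
\end{definition}

This property is preserved under inversion, and under composition with fixed
permutations on either side. A function of $(\sigma,\tau)$ has \emph{degree at
most $k$} if it is a linear combination of functions that each read $\sigma$ at no
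more than $k$ fixed points and $\tau$ at no more than $k$ fixed points. If
$\sigma$ and $\tau$ are independent and each is $k$-wise independent, we call
$(\sigma,\tau)$ a \emph{$k$-wise independent pair}. All such pairs, including the
uniform one, give the same expectation to a function of degree at most $k$.

\begin{definition}
The \emph{variance} of $A\in\D^{n\times n}$ is
\[ V(A)=\min_{|u_i|=|v_j|=1}\ \frac1n\sum_{i,j}\big(1-\re(u_iv_jA_{ij})\big). \]
We call $A$ \emph{normalized} if the minimum is attained at $u=v=\one$.
\end{definition}

Clearly $V(A^{\sigma,\tau})=V(A)$. Normalizing $A$ multiplies $F_A$ by a constant
of modulus one, so it does not affect the error of any generator. If $A$ is
normalized, then its row and column means are real and nonnegative, since
otherwise rotating one row or column would lower the sum. We write $1-a_i$ for the
mean of row $i$ and $1-a'_j$ for the mean of column $j$. Thus $a_i,a'_j\in[0,1]$.
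As $|1-\zeta|^2\le2(1-\re\zeta)$ for $\zeta\in\D$,
\begin{equation}\label{eq:normalized}
\sum_ia_i=\sum_ja'_j=V(A),\qquad \frac1n\sum_j|A_{ij}-1|^2\le2a_i .
\end{equation}

\subsection{Basic results}

We need three published results and two lemmas about random permutations. The
lemmas are proved in Appendix \ref{sec:appendix}.

\begin{thm}[{\cite[Theorem 1.1]{GKM18}}]\label{thm:gkm}
There is an explicit generator that $\eps$-fools $(m,q)$-Fourier shapes with
seed-length $O(\log(mq/\eps)(\log\log(mq/\eps))^2)$.
\end{thm}

\begin{fact}[\cite{Kas07,AL13}]\label{fact:kwise}
For all $n,k,\delta$ there is an explicit generator with seed-length
$O(k\log n+\log(1/\delta))$ whose output is within statistical distance $\delta$
of a $k$-wise independent permutation of $[n]$.
\end{fact}

Here Kassabov gives explicit bounded-degree expanding Cayley graphs of $S_n$. A
lazy walk of length $O(k\log n+\log(1/\delta'))$ on such a graph is $k$-wise
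independent up to error $\delta'$ on each tuple. Alon and Lovett show that for
$\delta'=\delta n^{-O(k)}$ any such distribution is $\delta$-close to an exactly
$k$-wise independent one.

\begin{thm}[Carlen, Lieb and Loss \cite{CLL06}]\label{thm:cll}
For uniform $\pi\in S_n$ and functions $f_i:[n]\to[0,\infty)$,
$\E\prod_if_i(\pi(i))\le\prod_i\|f_i(\pi(i))\|_2$.
\end{thm}

\begin{lem}\label{lem:conc}
Let $k\ge2$ be even and let $(\sigma,\tau)$ be a $2k$-wise independent pair. Let
$I_1,I_2,\dots$ be disjoint subsets of $[n]$ of size at most $2$, and let
$X_t\in[0,1]$ depend only on the values of $\sigma$ and $\tau$ on $I_t$. Put
$X=\sum_tX_t$ and $\mu=\E X$. Then
\[ \E(X-\mu)^k\le\big(Ck(\mu+k)\big)^{k/2}. \]
\end{lem}

Call $W\in\C^{n\times n}$ \emph{$\Lambda$-balanced} if each of $\|W\|_F$,
$\|W\one\|_2$, $\|W^T\one\|_2$ and $|\one^TW\one|$ is at most $\Lambda\sqrt n$.

\begin{lem}\label{lem:graph}
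Let $W^1,\dots,W^d$ be $\Lambda$-balanced and let $(\sigma,\tau)$ be a $d$-wise
independent pair. Suppose that $x_1,\dots,x_d\in[n]$ take $u$ distinct values and
$y_1,\dots,y_d\in[n]$ take $v$ distinct values. Then
\[ \Big|\E\prod_{t=1}^dW^t_{\sigma(x_t),\tau(y_t)}\Big|\le d^{2d}\Lambda^d\,n^{d/2-u-v}. \]
\end{lem}

\section{A generator for high variance}

In this section we show that one swap layer handles all shapes of large variance.

\begin{prop}\label{prop:high}
There is a constant $C_1$ with the following property. Let $k\ge2$ be even, let
$(\sigma,\tau)$ be a $2k$-wise independent pair and let $\rho$ be an independent
random swap layer. For every $A\in\D^{n\times n}$ with $V(A)>0$,
\[ |\E F_A(\tau\rho\sigma^{-1})|\le\big(C_1k/V(A)\big)^{k/2}. \]
The same bound holds for $|\per(A)|/n!$.
\end{prop}

We first check that the variance can be seen in $2\times2$ submatrices. For
$i\ne i'$ and $j\ne j'$ let
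\[ \phi(i,i',j,j')=1-\tfrac12\,|A_{ij}A_{i'j'}+A_{ij'}A_{i'j}|\in[0,1], \]
and let $\bar\phi$ be the average of $\phi$ over all such quadruples.

\begin{lem}\label{lem:local}
$\bar\phi\ge V(A)/(8n)$.
\end{lem}
\begin{proof}
Write $A_{ij}=|A_{ij}|\omega_{ij}$ with $|\omega_{ij}|=1$. Fix $i',j'$ and use the
phases $u_i=\omega_{i'j'}\overline{\omega_{ij'}}$ and $v_j=\overline{\omega_{i'j}}$.
If $i=i'$ or $j=j'$, then $u_iv_jA_{ij}=|A_{ij}|$.

Otherwise put $\alpha=A_{ij}A_{i'j'}$, $\alpha'=A_{ij'}A_{i'j}$,
$\omega=u_iv_j\omega_{ij}$ and $\phi=\phi(i,i',j,j')$. Then
$\alpha\overline{\alpha'}=|\alpha\alpha'|\omega$, and so
\[ 4(1-\phi)^2=|\alpha+\alpha'|^2\le2+2|\alpha\alpha'|\re\omega . \]
If $\re\omega\ge0$, this gives $|A_{ij}|\re\omega\ge|\alpha\alpha'|\re\omega\ge1-4\phi$.
If $\re\omega<0$, it gives $\phi\ge1-1/\sqrt2>1/4$. In both cases
$1-\re(u_iv_jA_{ij})\le8\phi$. Hence
\[ nV(A)\le8\sum_{i\ne i',\,j\ne j'}\phi(i,i',j,j')+\sum_{i=i'\text{ or }j=j'}(1-|A_{ij}|). \]
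For every quadruple, $|\alpha+\alpha'|\le|A_{ij}|+1$, that is, $1-|A_{ij}|\le2\phi$.
So the average of $1-|A_{ij}|$ over all entries is at most $2\bar\phi$. Averaging
the last display over $i',j'$ yields
$nV(A)\le(8(n-1)^2+4n)\bar\phi\le8n^2\bar\phi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:high}]
Let
\[ X_t=\phi\big(\sigma(2t-1),\sigma(2t),\tau(2t-1),\tau(2t)\big),\qquad X=\sum_{t\le n/2}X_t. \]
By \eqref{eq:translate} and the independence of the swaps,
$|\E_\rho F_A(\tau\rho\sigma^{-1})|\le\prod_t(1-X_t)\le e^{-X}$. By Lemma
\ref{lem:local}, $\mu=\E X=\lfloor n/2\rfloor\bar\phi\ge V(A)/24$. Taking
$C_1\ge24$, we may assume $\mu\ge k$, since otherwise the claim is trivial. Lemma
\ref{lem:conc} and Markov's inequality give
\[ \E e^{-X}\le e^{-\mu/2}+\Pr[|X-\mu|\ge\mu/2]\le(k/\mu)^{k/2}+(Ck/\mu)^{k/2}. \]
This proves the first claim. The second is the case of a uniform pair.
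\end{proof}

\section{A generator for low variance}

Put $M=n^{1/1000}$. Our goal in this section is the following.

\begin{prop}\label{prop:low}
Let $n$ be larger than a suitable absolute constant and let $2\le k\le M$ be even.
Let $(\sigma,\tau)$ be a $2k$-wise independent pair and let $\rho$ be an
independent random shift layer. For every $A\in\D^{n\times n}$ with $V(A)\le M$,
\[ \Big|\E F_A(\tau\rho\sigma^{-1})-\frac{\per(A)}{n!}\Big|\le n^{2-k/25}. \]
\end{prop}

We keep these hypotheses through Section \ref{sec:combined}. We assume that $A$ is
normalized and write $V=V(A)$.

\subsection{Dividing out the row and column means}

\begin{lem}\label{lem:gauge}
The function $F_A$ is an average of functions $F_{A'}$, where each $A'$ has the
form $A'_{ij}=r_ic_j(1+W_{ij})$ and satisfies the following.
\begin{enumerate}
\item[(i)] Any product of entries of $A'$ from distinct rows and distinct columns
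has modulus at most $e^4$.
\item[(ii)] $W$ is $M^4$-balanced.
\item[(iii)] For all $I,I'\subseteq[n]$ with $|I|=|I'|=p$,
\[ \prod_{i\in I}|r_i|\prod_{j\in I'}|c_j|\le C\exp\Big(\frac{pV}{n}-\sum_{i\in I}a_i-\sum_{j\in I'}a'_j\Big). \]
\end{enumerate}
\end{lem}
\begin{proof}
Call a row or column of $A$ \emph{degenerate} if its mean is below $1/(2M)$. By
\eqref{eq:normalized}, at most $2M$ rows and at most $2M$ columns are degenerate.
Let $\eta_i$ and $\eta'_j$ be independent uniform signs for the degenerate rows and
columns, and zero for the others. Put
\[ A'_{ij}=A_{ij}+(\eta_i+\eta'_j)/M . \]
For a fixed $\pi$, each sign occurs in exactly one factor of $F_{A'}(\pi)$. Hence
$\E_{\eta,\eta'}F_{A'}(\pi)=F_A(\pi)$. Now fix the signs. We have
$|A'_{ij}|\le(1+|\eta_i|/M)(1+|\eta'_j|/M)$, which gives (i).

Let $r_i$, $s_j$ and $m$ be the row means, the column means and the overall mean
of $A'$. Then
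\begin{equation}\label{eq:means}
\Big|r_i-\Big(1-a_i+\frac{\eta_i}M\Big)\Big|\le\frac2n,\qquad
\Big|s_j-\Big(1-a'_j+\frac{\eta'_j}M\Big)\Big|\le\frac2n,\qquad
\Big|m-\Big(1-\frac Vn\Big)\Big|\le\frac4n .
\end{equation}
Set $c_j=s_j/m$. Whether or not a row is degenerate,
$|1-a_i+\eta_i/M|\ge1/(2M)$, and likewise for columns. So
$|r_i|,|c_j|\ge1/(4M)$, and we may define
\[ H=A'-rc^T,\qquad W_{ij}=H_{ij}/(r_ic_j). \]
Since $\sum_jc_j=n$ and $\sum_ir_i=nm$, every row and column of $H$ sums to zero.

We turn to (ii). By \eqref{eq:normalized},
$\|A'-J\|_F\le\sqrt{2nM}\,(1+2/M)\le2\sqrt{nM}$. By Cauchy--Schwarz,
$\|r-\one\|_2$ and $\|s-\one\|_2$ are at most $2\sqrt M$. As $m$ is the mean of
$s$, we also have $\|c-\one\|_2=\|s-m\one\|_2/|m|\le3\sqrt M$. The identity
$rc^T-J=(r-\one)c^T+\one(c-\one)^T$ now gives $\|H\|_F\le C\sqrt{nM}$. Let
$\tilde r_i=1/r_i-1$ and $\tilde c_j=1/c_j-1$. These vectors have norm at most
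$CM^{3/2}$. Because the rows and columns of $H$ sum to zero,
\[ (W\one)_i=\frac{(H\tilde c)_i}{r_i},\qquad (W^T\one)_j=\frac{(H^T\tilde r)_j}{c_j},\qquad \one^TW\one=\tilde r^TH\tilde c . \]
So $\|W\|_F$, $\|W\one\|_2$, $\|W^T\one\|_2$ and $|\one^TW\one|$ are all at most
$CM^{7/2}\sqrt n\le M^4\sqrt n$.

Finally we prove (iii) from \eqref{eq:means}. A nondegenerate row has
$|r_i|\le1-a_i+2/n\le e^{-a_i+6/n}$. A degenerate row has
$|r_i|\le2/M\le e^{-a_i}$. In the same way $|s_j|\le e^{-a'_j+6/n}$. Also
$1/|m|\le e^{(V+5)/n}$, because $(V+4)^2\le n$. Multiplying these bounds gives
(iii) with the constant $e^{17}$.
\end{proof}

Fix one such matrix $A'$. Part (iii) allows a partial product to be exponentially
large in $V$. The next lemma shows that this is unlikely for the partial products
that we need.

\begin{lem}\label{lem:prefix}
With probability at least $1-2n^{1-k/10}$ over $(\sigma,\tau)$,
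\begin{equation}\label{eq:good}
\Big|\prod_{x\le p}r_{\sigma(x)}c_{\tau(x)}\Big|\le C\qquad\text{for all }0\le p\le n .
\end{equation}
\end{lem}
\begin{proof}
Call row $i$ \emph{heavy} if $a_i>n^{-1/4}$. Put $\hat a_i=0$ for heavy rows and
$\hat a_i=a_i$ for the others. Define heavy columns and $\hat a'_j$ in the same
way. There are at most $Mn^{1/4}$ heavy rows and at most $Mn^{1/4}$ heavy columns.
The numbers $(1-\re A_{ij})/n$ lie in $[0,2/n]$, and they have row sums $a_i$,
column sums $a'_j$ and total $V$. Each of them is counted in
$\sum_i\hat a_i+\sum_j\hat a'_j$ unless both its row and its column are heavy.
Therefore
\begin{equation}\label{eq:light}
\sum_i\hat a_i+\sum_j\hat a'_j\ge V-2M^2n^{-1/2}\ge V-1 .
\end{equation}

Apply Lemma \ref{lem:conc} to $X=\sum_{x\le p}n^{1/4}\hat a_{\sigma(x)}$, whose
mean is at most $Mn^{1/4}$. By Markov's inequality,
\[ \Pr\Big[\Big|\sum_{x\le p}\hat a_{\sigma(x)}-\frac pn\sum_i\hat a_i\Big|>1\Big]\le\big(CM^2n^{-1/4}\big)^{k/2}\le n^{-k/10}. \]
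The same holds for the columns. If none of these $2n$ events occurs, then
\eqref{eq:light} gives $\sum_{x\le p}(a_{\sigma(x)}+a'_{\tau(x)})\ge pV/n-3$ for
every $p$. Now apply Lemma \ref{lem:gauge}(iii).
\end{proof}

\subsection{Bounding the terms of each degree}

Let $B_1,\dots,B_q$ be the blocks of the shift layer, so that $q\le n/b$. Write
$y_x=W_{\sigma(x),\tau(\rho_z(x))}$. We define two families of functions of
$(\sigma,\tau)$:
\[ P_{\beta,j}=\E_z\sum_{\substack{I\subseteq B_1\cup\dots\cup B_{\beta-1}\\|I|=j}}\ \prod_{x\in I}y_x\quad(1\le\beta\le q+1),\qquad
N_{\beta,j}=\E_z\sum_{\substack{I\subseteq B_\beta\\|I|=j}}\ \prod_{x\in I}|y_x|\quad(1\le\beta\le q). \]
Inside one block we can afford absolute values. Across blocks we need both
cancellation and the average over $z$.

\begin{lem}\label{lem:moments}
For all $\beta$ and $0\le j\le k$, both $\|P_{\beta,j}\|_2$ and
$\|N_{\beta,j}\|_2$ are at most $n^{-j/25}$.
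\end{lem}
\begin{proof}
Both functions equal $1$ for $j=0$, so let $j\ge1$. Put $\Lambda=M^4$. For fixed
$z$ and a fixed set $I$ of size $j$,
\[ \E_{\sigma,\tau}\prod_{x\in I}|y_x|^2\le\frac{\|W\|_F^{2j}}{(n/2)^{2j}}\le\Big(\frac{4\Lambda^2}{n}\Big)^j . \]
The triangle inequality gives
$\|N_{\beta,j}\|_2\le(2(b+1)\Lambda/\sqrt n)^j\le n^{-j/25}$.

For $P_{\beta,j}$, expand $|P_{\beta,j}|^2$ using two sets $I,I'$ and two
independent copies $z,z'$ of the rotations. Let
\[ h=|I\cap I'|+|\rho_z(I)\cap\rho_{z'}(I')| . \]
Each term is a product of $d=2j$ entries of $W$ or $\overline W$. Lemma
\ref{lem:graph} applies to it with $u+v=4j-h$. Hence
\begin{equation}\label{eq:second}
\|P_{\beta,j}\|_2^2\le(2j)^{4j}\Lambda^{2j}\,\Sigma,\qquad\text{where}\quad
\Sigma=\E_{z,z'}\sum_{\substack{I,I'\subseteq[n]\\|I|=|I'|=j}}n^{h-3j}.
\end{equation}
Both $h$ and $3j=\frac32(|I|+|I'|)$ are sums of contributions from the individual
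blocks, and different blocks are rotated independently. So if we put
\[ \psi_\gamma(\ell)=\E_{z,z'}\sum_{\substack{I,I'\subseteq B_\gamma\\|I|+|I'|=\ell}}n^{h-3\ell/2}, \]
then $\Sigma$ is at most the coefficient of $t^{2j}$ in
$\prod_\gamma(1+\sum_{\ell\ge1}\psi_\gamma(\ell)t^\ell)$. All coefficients of this
polynomial are nonnegative. Evaluating it at $t=\sqrt b$ gives
\[ \Sigma\le b^{-j}\exp\Big(\sum_{\gamma}\sum_{\ell\ge1}\psi_\gamma(\ell)\,b^{\ell/2}\Big). \]

We claim that the double sum is at most $1+o(1)$. There are at most $n/b$ blocks.
Each contains at most $(3b)^\ell$ pairs $(I,I')$ of total size $\ell$, and always
$h\le2\min(|I|,|I'|)\le\ell$.
\begin{itemize}
\item For $\ell=1$ we have $h=0$. The contribution is at most
$(n/b)\cdot3b\cdot n^{-3/2}\cdot\sqrt b=o(1)$.
\item For $\ell=2$, the value $h=2$ requires $I=I'=\{x\}$ and
$\rho_z(x)=\rho_{z'}(x)$. There are $|B_\gamma|$ choices of $x$, and the rotations
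agree with probability $1/|B_\gamma|$. These terms contribute at most
$(n/b)\cdot n^{-1}\cdot b=1$. The terms with $h\le1$ contribute at most
$(n/b)\cdot9b^2\cdot n^{-2}\cdot b=o(1)$.
\item The terms with $\ell\ge3$ contribute at most
$n\sum_{\ell\ge3}(3b^{3/2}/\sqrt n)^\ell\le n\sum_{\ell\ge3}(3n^{-0.35})^\ell=o(1)$.
\end{itemize}
Thus $\Sigma\le e^2b^{-j}$. By \eqref{eq:second},
\[ \|P_{\beta,j}\|_2\le e\Big(\frac{4j^2\Lambda}{\sqrt b}\Big)^j\le\big(CM^6n^{-1/20}\big)^j\le n^{-j/25}. \qedhere \]
\end{proof}

\subsection{Combining the estimates}\label{sec:combined}

\begin{proof}[Proof of Proposition \ref{prop:low}]
By Lemma \ref{lem:gauge} it suffices to prove the bound with $A'$ in place of $A$.
Let $G(\sigma,\tau)=\E_zF_{A'}(\tau\rho_z\sigma^{-1})$, and put
\[ \kappa_\beta=\prod_{x\in B_\beta}r_{\sigma(x)}c_{\tau(x)},\qquad
U_{\beta,\ell}=\E_z\,e_\ell\big((y_x)_{x\in B_\beta}\big),\qquad
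G_\beta=\kappa_\beta\sum_{\ell\ge0}U_{\beta,\ell}. \]
Since $\rho_z$ maps each block to itself,
$G_\beta=\E_z\prod_{x\in B_\beta}A'_{\sigma(x),\tau(\rho_z(x))}$ and
$G=\prod_\beta G_\beta$. The product
$\kappa=\prod_\beta\kappa_\beta=\prod_ir_i\prod_jc_j$ does not depend on
$(\sigma,\tau)$. So the function
\[ P=\kappa\sum_{j<k}P_{q+1,j} \]
has degree less than $k$. We will show that it approximates $G$.

Expand $G$ as a sum of terms $\kappa\prod_\beta U_{\beta,\ell_\beta}$. The terms
with $\sum_\beta\ell_\beta<k$ add up to $P$. Group the others by the first $\beta$
for which $\ell_1+\dots+\ell_\beta\ge k$, and by $j=\ell_1+\dots+\ell_{\beta-1}$.
This gives
\begin{equation}\label{eq:remainder}
G-P=\sum_{\beta=1}^q\sum_{j<k}\Big(\prod_{\gamma<\beta}\kappa_\gamma\Big)\,P_{\beta,j}\,
\Big(\kappa_\beta\sum_{\ell\ge k-j}U_{\beta,\ell}\Big)\Big(\prod_{\gamma>\beta}G_\gamma\Big).
\end{equation}
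We bound the moduli of the three factors in parentheses. The first is at most $C$
whenever \eqref{eq:good} holds. The third is at most $e^4$ by Lemma
\ref{lem:gauge}(i). By \eqref{eq:tail}, the second equals
\[ \E_z\sum_{\substack{I\subseteq B_\beta\\|I|=k-j}}\ \prod_{x\in I}y_x
\prod_{\substack{x\in B_\beta\\x\le\max I}}r_{\sigma(x)}c_{\tau(\rho_z(x))}
\prod_{\substack{x\in B_\beta\\x>\max I}}A'_{\sigma(x),\tau(\rho_z(x))}. \]
Parts (i) and (iii) of Lemma \ref{lem:gauge}, the latter with $p\le b+1$, bound
its modulus by $CN_{\beta,k-j}$.

Let $\mathcal E$ be the event \eqref{eq:good}. By \eqref{eq:remainder},
Cauchy--Schwarz and Lemma \ref{lem:moments},
\[ \E\big[|G-P|\,1_{\mathcal E}\big]\le C\sum_{\beta=1}^q\sum_{j<k}\|P_{\beta,j}\|_2\,\|N_{\beta,k-j}\|_2\le Ck\,n^{1-k/25}. \]
For the complement, note that $|G|\le e^4$, and that $|\kappa|\le C$ by Lemma
\ref{lem:gauge}(iii) with $p=n$. Lemma \ref{lem:moments} then gives
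$\|G-P\|_2\le C$. By Cauchy--Schwarz and Lemma \ref{lem:prefix},
\[ \E\big[|G-P|\,1_{\mathcal E^c}\big]\le Cn^{1/2-k/20}. \]
In total $\E|G-P|\le\frac12n^{2-k/25}$ for every $2k$-wise independent pair. All
such pairs give the same value to $\E P$, and the uniform pair gives
$\E G=\per(A')/n!$. The proposition follows.
\end{proof}

\subsection{Very small error}

Proposition \ref{prop:low} requires $k\le M$, so it does not reach arbitrarily
small errors. In the remaining range we can afford $O(\log(1/\eps))$-wise
independence, and then no shift layer is needed.

\begin{prop}\label{prop:tiny}
There is a constant $C_2$ such that for all $n\ge2$, $k\ge1$ and
$A\in\D^{n\times n}$, every $2k$-wise independent $\pi$ satisfies
\[ \Big|\E F_A(\pi)-\frac{\per(A)}{n!}\Big|\le8n\,2^{-k}e^{C_2V(A)}. \]
\end{prop}
\begin{proof}
Normalize $A$. Let $y_i=A_{i,\pi(i)}-1$ and $Q_p=e_{k-1}(y_1,\dots,y_{p-1})$.
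Grouping the sets in \eqref{eq:tail} by their largest element gives
\begin{equation}\label{eq:tinyrem}
\Big|F_A(\pi)-\sum_{j<k}e_j(y)\Big|\le2\sum_{p=1}^n|Q_p| .
\end{equation}
Since $|Q_p|^2$ has degree at most $2k$, we may compute its mean for uniform $\pi$.
For $|\zeta|=2$ and $|y|\le2$ we have $|1+\zeta y|^4\le1+4\re(\zeta y)+C|y|^2$. By
\eqref{eq:normalized}, $\E y_i=-a_i$ and $\E|y_i|^2\le2a_i$. Therefore
$\E|1+\zeta y_i|^4\le e^{Ca_i}$. Parseval's identity on the circle $|\zeta|=2$ and
Theorem \ref{thm:cll} now give
\[ 4^{k-1}\E|Q_p|^2\le\max_{|\zeta|=2}\E\prod_{i<p}|1+\zeta y_i|^2\le\prod_{i<p}e^{Ca_i/2}\le e^{2C_2V(A)} \]
for a suitable $C_2$. So the right side of \eqref{eq:tinyrem} has mean at most
$4n2^{-k}e^{C_2V(A)}$, both for $\pi$ and for a uniform permutation. The two
distributions give the same mean to $\sum_{j<k}e_j(y)$.
\end{proof}

\section{Putting the generators together}

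\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Suppose that $\pi_1$ and $\pi_2$ are independent, that $\pi_1$ fools all shapes of
variance above some threshold with error $\eps/4$, and that $\pi_2$ fools all the
other shapes with error $\eps/4$. Then $\pi_1\pi_2$ fools every shape with error
$\eps/4$. Indeed, by \eqref{eq:translate}, fixing either factor leaves a shape in
the other factor with the same variance and the same permanent. We choose
$\pi_1$ and $\pi_2$ in one of two ways. Let $n_0$ be a large absolute constant.

\medskip\noindent\emph{Case 1: $n\ge n_0$ and $L\le n^{1/4000}$.} Let $k$ be the
least even integer with $k\log n\ge10^5L$. Then $k\log n=O(L)$ and
$C_1k\le\sqrt M$. Take
\[ \pi_1=\tau_1\rho_1\sigma_1^{-1},\qquad\pi_2=\tau_2\rho_2\sigma_2^{-1}. \]
Here $\rho_1$ is a random swap layer, $\rho_2$ is a random shift layer, each of
$\sigma_1,\tau_1,\sigma_2,\tau_2$ is $2k$-wise independent, and all six are
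independent. If $V(A)>M$, Proposition \ref{prop:high} bounds the error of $\pi_1$
by $2M^{-k/4}\le\eps/4$. If $V(A)\le M$, Proposition \ref{prop:low} bounds the
error of $\pi_2$ by $n^{2-k/25}\le\eps/4$.

\medskip\noindent\emph{Case 2: $n<n_0$ or $L>n^{1/4000}$.} Let
$k_1=2\lceil2L\rceil$ and $V_0=4C_1k_1$. Choose $k\ge k_1$ with $k=O(L)$ and
$8n2^{-k}e^{C_2V_0}\le\eps/4$. Define $\pi_1$ as in Case 1, and let $\pi_2$ be an
independent $2k$-wise independent permutation. If $V(A)>V_0$, Proposition
\ref{prop:high} with parameter $k_1$ bounds the error of $\pi_1$ by
$2\cdot2^{-k_1}\le\eps/4$. If $V(A)\le V_0$, Proposition \ref{prop:tiny} bounds
the error of $\pi_2$ by $\eps/4$. In this case $k\log n=O(L\log L)$, and
$k\log n=O(L)$ if $n<n_0$.

\medskip
It remains to sample $\pi_1\pi_2$ from a short seed. We describe the swap layer by
a string over $[2]$. We describe the shift layer by a string over $[b(b+1)]$, each
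symbol being reduced modulo the size of its block. If everything except one layer
is fixed, then \eqref{eq:translate} shows that $F_A(\pi_1\pi_2)$ is a Fourier shape
in the string describing that layer. So we may replace the strings, one after the
other, by outputs of the assumed generators on independent seeds. This uses at most
$2s$ bits and adds at most $\eps/4$ to the error.

Finally, we sample each of the at most four $2k$-wise independent permutations by
Fact \ref{fact:kwise} with $\delta=\eps/16$. This uses $O(k\log n+L)$ bits. Since
$|F_A|\le1$, it adds at most $8\delta=\eps/2$ to the error.
\end{proof}

Theorem \ref{thm:main} follows from Theorems \ref{thm:reduction} and
\ref{thm:gkm}. We pass from products to linear statistics by Fourier inversion, as
is done in \cite{GKM18} for independent variables.

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Let $\calG$ be the generator of Theorem \ref{thm:main} with error $\delta$. The
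test $w(\pi)\ge\theta$ is a halfspace in the $n^2$ Boolean entries of the
permutation matrix. Every halfspace on $\zo^d$ has a representation with integer
weights of magnitude $2^{O(d\log d)}$ \cite{MTT61}. So we may assume that $w$ is
integral and that $|w(\pi)|\le R$ for all $\pi$, where $R=2^{O(n^2\log n)}$.

The test now asks whether $w(\pi)$ lies in a certain interval of the cyclic group
$\mathbb Z_{2R+1}$. The indicator of an interval has Fourier coefficient
$O(1/(1+|a|))$ at each frequency $a\in[-R,R]$. So its coefficients have total
modulus $O(\log R)$. For each character $\chi$, the function
$\chi(w(\pi))=\prod_i\chi(w_{i,\pi(i)})$ is a permutation shape. Thus $\calG$ fools
the test with error $O(\delta n^2\log n)$, and we take $\delta=\eps/(Cn^3)$.

If the entries of $w$ lie in an abelian group of order at most $N$, then again
every character of $w(\pi)$ is fooled with error $\delta$. By Parseval's identity
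and Cauchy--Schwarz, the statistical distance is at most $\delta\sqrt N$. We take
$\delta=\eps/\sqrt N$.
\end{proof}

\appendix
\section{Proofs from Section \ref{sec:prelims}}\label{sec:appendix}

\begin{proof}[Proof of Lemma \ref{lem:conc}]
The function $(X-\mu)^k$ has degree at most $2k$, so we may assume that $\sigma$
and $\tau$ are uniform. Fix $t$. Independently of $(\sigma,\tau)$, draw two
independent uniform injections $\xi,\xi':I_t\to[n]$. Go through the points
$x\in I_t$ in order, and exchange two values of $\sigma$ if necessary so that $x$
is mapped to $\xi(x)$. Do the same for $\tau$ and $\xi'$. Given $\xi$ and $\xi'$,
the resulting pair $(\tilde\sigma,\tilde\tau)$ is uniform among the pairs that
extend them. So it is itself a uniform pair.

At most four positions outside $I_t$ are touched, and hence
$|X(\tilde\sigma,\tilde\tau)-X(\sigma,\tau)|\le5$. Also
$X_t(\tilde\sigma,\tilde\tau)$ is a function of $(\xi,\xi')$, so it is independent
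of $X(\sigma,\tau)$. With $g(\lambda)=\E e^{\lambda X}$, it follows that
\[ e^{-5|\lambda|}\,\E[X_t]\,g(\lambda)\le\E[X_te^{\lambda X}]\le e^{5|\lambda|}\,\E[X_t]\,g(\lambda). \]
Summing over $t$ gives $|g'(\lambda)/g(\lambda)-\mu|\le10\mu|\lambda|$ for
$|\lambda|\le1/5$. Integrating, $\E e^{\lambda(X-\mu)}\le e^{5\mu\lambda^2}$ in
this range. Take $\lambda=\sqrt{k/(\mu+25k)}$. Since $k$ is even,
\[ \E(X-\mu)^k\le k!\,\lambda^{-k}\,\E\cosh(\lambda(X-\mu))\le k^k\lambda^{-k}e^{5k}=\big(e^{10}k(\mu+25k)\big)^{k/2}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:graph}]
Let $\Gamma$ be the bipartite multigraph with edges $(x_t,y_t)$, $t\le d$. It has
$u$ left vertices and $v$ right vertices, none of them isolated. Let
\[ Z(\Gamma)=\sum_{f,g}\prod_{t=1}^dW^t_{f(x_t),g(y_t)}, \]
where $f$ and $g$ range over all maps from the left and right vertices,
respectively, to $[n]$.

We first show that $|Z(\Gamma)|\le(\Lambda\sqrt n)^d$ for every such multigraph.
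Sum over the labels of the vertices of degree one. Each $W^t$ then becomes one of
$W^t$, $W^t\one$, $(W^t)^T\one$ and $\one^TW^t\one$, which is an array of Euclidean
norm at most $\Lambda\sqrt n$. Every remaining index occurs in at least two arrays.
Take absolute values and sum over the remaining indices one at a time, using
\[ \sum_i\prod_{a=1}^p|h_a(i)|\le\prod_{a=1}^p\|h_a\|_2\qquad(p\ge2). \]
Each step replaces the arrays containing that index by their Euclidean norms along
it. This changes neither the total norm of an array nor the other indices it
contains. At the end we are left with the product of the $d$ norms, as claimed.

The expectation in the lemma is the average of the same product over
\emph{injective} $f$ and $g$. The indicator that $f$ is injective is the
determinant of the matrix $(1[f(x)=f(x')])_{x,x'}$. It therefore equals
$\sum_{\nu}\operatorname{sgn}(\nu)\,1[f\circ\nu=f]$, where $\nu$ ranges over the
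$u!$ permutations of the left vertices. The same holds for $g$. The condition
$f\circ\nu=f$ merges the vertices in each cycle of $\nu$. So the sum over injective
maps is a signed sum of $u!\,v!$ quantities $Z(\Gamma')$, where each $\Gamma'$ is a
bipartite multigraph with $d$ edges and no isolated vertices. The expectation thus
has modulus at most
\[ \binom nu^{-1}\binom nv^{-1}(\Lambda\sqrt n)^d\le\Big(\frac un\Big)^u\Big(\frac vn\Big)^v(\Lambda\sqrt n)^d\le d^{2d}\Lambda^d\,n^{d/2-u-v}. \qedhere \]
\end{proof}

\end{document}
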